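\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\hmin}{\underline{h}}
\newcommand{\hmax}{\overline{h}}

\title{Designing to detect heteroscedasticity:\\
a short proof of the convergence of KL-optimal designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the choice of a design for testing constant variance in a
Gaussian regression model against local alternatives. Lanteri, Leorato,
L\'opez-Fidalgo and Tommasi showed that the rescaled KL-criterion is within
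$O(n^{-1/2})$ of the noncentrality parameter, uniformly over designs, and
that KL-optimal designs tend to an explicit two-point maximizer of that
parameter. We give a short, self-contained proof. The uniform
approximation, the optimal design and the limit of its weights all come
from one formula, the Lagrange remainder of the tangent approximation to
the logarithm. The error bound is slightly smaller than the original one,
and the argument also covers support points that move with $n$.
\end{abstract}

\section{Introduction}

Optimal designs for choosing between two models are usually found by making
one model as distant as possible from the best fit of the other. The
$T$-criterion of \citet{AF} measures this distance by a sum of squares, and
the KL-criterion of \citet{LTT} by the Kullback--Leibler divergence; see
also \citet{DT}. Such criteria are motivated by their link with the power
of a test.

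\citet{LLLT} established this link for independent observations
\begin{equation}\label{model}
y_i=\mu(\bx_i;\bb)+\varepsilon_i,\qquad
\varepsilon_i\sim N\big(0,\sigma^2h(\bx_i;\bg)\big),\qquad i=1,\dots,n.
\end{equation}
Here the $\bx_i$ lie in a compact set $\X\subset\mathbb{R}^p$, the function
$h$ is positive and continuous, and $h(\cdot\,;\bg_0)\equiv1$ for some
$\bg_0\in\mathbb{R}^s$. With $\bb$ and $\sigma^2$ as nuisance parameters,
the hypotheses are
\begin{equation}\label{hyp}
H_0:\ \bg=\bg_0,\qquad H_1:\ \bg=\bg_1=\bg_0+\bl/\sqrt n,\quad
\bl\ne\bm0 .
\end{equation}
Their main result (Theorem 7 and Corollary 2, which rest on Theorems 2--6)
says that the rescaled KL-criterion approaches the noncentrality parameter
uniformly, at rate $n^{-1/2}$, and that the limit of the KL-optimal designs
maximizes this parameter. Numbering and comparisons refer to the arXiv
version, which contains the only earlier proof known to us. That proof
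expands two logarithms in infinite series about $1$ and bounds the cross
terms and the tails. It finds the optimal design from a lemma on finite
sequences in the style of \citet{Tung}, and treats the weights by
l'H\^opital's rule and a monotonicity argument.

Our aim is to replace these three arguments by one. For $t,c>0$, Taylor's
formula for $-\log$ at $c$ reads
\begin{equation}\label{key}
d(t,c):=\frac tc-1-\log\frac tc=\frac{(t-c)^2}{2\theta^2},
\end{equation}
with $\theta$ strictly between $t$ and $c$ (and $\theta=c$ if $t=c$). The
simplification comes from the choice of the centre $c$. At the design mean
of $h$, formula \eqref{key} makes the KL-criterion a slightly reweighted
variance, so no series is needed. At the logarithmic mean of the extreme
values of $h$, it gives both the optimal design and the limit of its
weights.

The ingredients are classical. The function $d$ is the Itakura--Saito
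divergence, and the fact that the mean minimizes its expectation holds for
all Bregman divergences \citep{BMDG}. The comparison of a Jensen gap with a
variance goes back to \citet{Holder}; \citet[Example 2]{LB} treat the
logarithm by expanding about the mean, as we do. The largest ratio of
arithmetic to geometric mean on an interval is due to \citet{Specht}, and
the largest variance to \citet{Pop}; \citet[Theorem 5.1]{Liu} gives a
version for general convex functions, with the equality case. Certifying a
design by one fixed rival model is the easy half of the equivalence theorem
of \citet{LTT}. Our contribution is to arrange these ideas into a short
proof. None of these results is assumed: we prove what we use.

Section \ref{sec:2} writes the noncentrality parameter as a variance.
Section \ref{sec:3} states the results on the KL-criterion, and Section
\ref{sec:4} shows their scope in three examples. Section \ref{sec:5}
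concludes, and the proofs are in the Appendix.

\section{Noncentrality parameter as a variance}\label{sec:2}

Let $\Xi$ be the set of designs, that is, of finitely supported probability
measures on $\X$. We write $\E_\xi$, $\Var_\xi$ and $\Cov_\xi$ for moments
under $\xi$, and $\nabla h$ and $h''$ for the gradient and Hessian of $h$
in $\bg$.

We keep the regularity conditions of \citet{LLLT}. For each $\bx\in\X$, the
function $h(\bx;\cdot)$ is of class $C^2$ on the ball $\|\bg-\bg_0\|<r$,
and for all such $\bx$ and $\bg$
\begin{equation}\label{reg}
\|\nabla h(\bx;\bg_0)\|\le M_1,\qquad \|h''(\bx;\bg)\|_2\le M_2,
\end{equation}
where $\|\cdot\|_2$ is the spectral norm. For $\|\bl\|\le L$, put
\[
g(\bx)=\bl^T\nabla h(\bx;\bg_0),\qquad
g_n(\bx)=\sqrt n\,\big[h(\bx;\bg_0+\bl/\sqrt n)-1\big].
\]
If $L<r\sqrt n$, then \eqref{reg} and Taylor's formula for
$t\mapsto h(\bx;\bg_0+t\bl)$ give, everywhere on $\X$,
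\begin{equation}\label{ab}
|g|\le a:=M_1L,\qquad |g_n-g|\le b_n:=\frac{M_2L^2}{2\sqrt n}.
\end{equation}
In particular $g$ is continuous, being a uniform limit of continuous
functions.

The noncentrality parameter of the likelihood-based tests of \eqref{hyp} is
\[
\zeta(\xi)=\zeta(\xi;\bl;\bg_0)=\bl^T\mathcal{I}_{22.1}(\xi;\bg_0)\,\bl .
\]
Here $\mathcal{I}_{22.1}$ is the Schur complement obtained by eliminating
$(\bb,\sigma^2)$ from the Fisher information matrix of $\xi$, with a
generalized inverse if needed. We regard $\zeta$ as a criterion on all of
$\Xi$, singular designs included.

\begin{lem}\label{lem:zeta}
For every design, $\zeta(\xi)=\frac12\Var_\xi g$. Extend $\zeta$ by this
formula to all probability measures on $\X$. Its maximum is
$(\max g-\min g)^2/8$. If $g$ is not constant, the maximizers are the
measures that give mass $1/2$ to each of the sets $\arg\min g$ and
$\arg\max g$.
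\end{lem}

\section{Noncentrality parameter as uniform limit of the rescaled
KL-criterion}\label{sec:3}

Let $(\bb_1,\sigma_1^2,\bg_1)$ be the parameters of the heteroscedastic
model, and write $h_1=h(\cdot\,;\bg_1)$. In the normalization of
\citet{LLLT}, the KL-criterion is
\begin{equation}\label{I12}
I_{12}(\xi;\bg_1)=\min_{\bb,\sigma^2}\E_\xi\left[
\frac{\sigma_1^2h_1+\{\mu(\cdot\,;\bb_1)-\mu(\cdot\,;\bb)\}^2}{\sigma^2}
-\log\frac{\sigma_1^2h_1}{\sigma^2}\right].
\end{equation}
Its maximizers over $\Xi$ are the KL-optimal designs. The next lemma
connects it with \eqref{key}.

\begin{lem}\label{lem:KL}
We have $I_{12}(\xi;\bg_1)-1=\min_{c>0}\E_\xi\,d(h_1,c)$, and the only
minimizer is $c=\E_\xi h_1$.
\end{lem}

Using \eqref{key} at this minimizer yields the uniform approximation.

\begin{thm}\label{th:unif}
Assume \eqref{reg}, and let $\bg_1=\bg_0+\bl/\sqrt n$ with $\|\bl\|\le L$.
For all $n$ so large that $L<r\sqrt n$ and $a+b_n\le\sqrt n/2$,
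\[
\sup_{\xi\in\Xi}\big|n\{I_{12}(\xi;\bg_1)-1\}-\zeta(\xi)\big|
\le e_n:=\frac{3(a+b_n)^3}{\sqrt n}+ab_n+\frac{b_n^2}{2}=O(n^{-1/2}).
\]
\end{thm}

\noindent{\bf Remark 1.} This is Theorem 7 of \citet{LLLT}. Their proof ends
with the same bound, except that $16(a^3+b_n^3)$ stands in place of
$3(a+b_n)^3$, which is at most $12(a^3+b_n^3)$. Since $b_n\le M_2rL/2$, we
also have $e_n\le CL^3/\sqrt n$ with $C$ depending only on $M_1,M_2,r$.
Taking $L=\|\bl\|$ gives their Theorem 4.

\medskip
The optimal designs come from a second choice of $c$. Let $\hmin$ and
$\hmax$ be the minimum and maximum of $h_1$ on $\X$, and let $\X_l$ and
$\X_u$ be the sets where they are attained. The next result holds for any
$\bg_1$ and does not need \eqref{reg}.

\begin{thm}\label{th:opt}
Suppose $\hmin<\hmax$. A design $\xi$ is KL-optimal if and only if
\[
\xi(\X_l)=\omega:=\frac{\hmax}{\hmax-\hmin}-\frac1{\log\hmax-\log\hmin}
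\qquad\text{and}\qquad \xi(\X_u)=1-\omega .
\]
Moreover,
\begin{equation}\label{odds}
1<\frac{\omega}{1-\omega}<\frac{\hmax}{\hmin}.
\end{equation}
Hence $\omega>1/2$, and $\omega\to1/2$ whenever $\hmax/\hmin\to1$.
\end{thm}

This gives the design in Theorem 5 of \citet{LLLT} and both conclusions of
their Theorem 6. If $\hmin=\hmax$, every design is KL-optimal by Lemma
\ref{lem:KL}, and we set $\omega=1/2$. The two theorems combine as follows.

\begin{cor}\label{cor}
Assume \eqref{reg}, fix $\bl$, and let $\bg_1=\bg_0+\bl/\sqrt n$.
\begin{enumerate}
\item[(a)] Every sequence $(\xi_n)$ of KL-optimal designs satisfies
$\max\zeta-\zeta(\xi_n)\le2e_n$ for large $n$, and all its weak limit
points maximize $\zeta$.
\item[(b)] Suppose that two fixed points satisfy $\underline{\bx}\in\X_l$
and $\overline{\bx}\in\X_u$ for all large $n$. Then the KL-optimal designs
\[
\left\{\begin{array}{cc}\underline{\bx}&\overline{\bx}\\
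\omega&1-\omega\end{array}\right\}
\quad\text{converge to}\quad
\xi^{KL}_{\bg_0}=\left\{\begin{array}{cc}\underline{\bx}&\overline{\bx}\\
1/2&1/2\end{array}\right\},
\]
and $\xi^{KL}_{\bg_0}$ maximizes $\zeta$.
\item[(c)] Suppose that $g$ has a single minimum point and a single maximum
point. Then the equally weighted design on these points is the only
maximizer of $\zeta$, and every sequence of KL-optimal designs converges
weakly to it.
\end{enumerate}
\end{cor}

Part (b) is Corollary 2 of \citet{LLLT}, who assume fixed extreme points in
their Theorem 6 in order to define $\xi^{KL}_{\bg_0}$. Parts (a) and (c) do
without that assumption.

\section{Applications}\label{sec:4}

The following examples are not needed for the proofs. In each, $s=1$,
$\gamma_0=0$ and $\lambda>0$, and \eqref{reg} holds for small $r$.

\subparagraph*{Case 1: the rate is exact.}
Let $h(x;\gamma)=1+\gamma x$ on $[0,1]$, for $\gamma>-1$, and let $\xi$ put
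mass $1/2$ at $0$ and at $1$. Then $\zeta(\xi)=\lambda^2/8$, while Lemma
\ref{lem:KL} gives
\[
I_{12}(\xi;\gamma)-1=\log(1+\gamma/2)-\tfrac12\log(1+\gamma)
=\gamma^2/8-\gamma^3/8+O(\gamma^4).
\]
The difference in Theorem \ref{th:unif} is thus
$-\lambda^3/(8\sqrt n)+O(1/n)$.

This model also bears on a side assertion in Theorem 5 of \citet{LLLT},
that $n\omega$ is best rounded down. The assertion plays no part in their
main result, and it is not always true. For $\gamma_1=1$ and $n=3$ we have
$n\omega\approx1.67$. Placing one observation at $0$ and two at $1$ gives
$I_{12}-1=\frac13\log\frac{125}{108}$, whereas two at $0$ and one at $1$
give $\frac13\log\frac{128}{108}$. By Lemma \ref{lem:KL} the criterion is
concave in the weight, so the best split is found by comparing
$\lfloor n\omega\rfloor$ with $\lceil n\omega\rceil$.

\subparagraph*{Case 2: a moving support point.}
Let $h(x;\gamma)=\exp(\gamma x^2+\gamma^2x)$ on $[-1,2]$. For
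$0<\gamma_1<2$ the KL-optimal design is supported at $-\gamma_1/2$ and $2$,
so part (b) of Corollary \ref{cor} does not apply. Since
$g(x)=\lambda x^2$, part (c) gives convergence to the design with mass
$1/2$ at $0$ and at $2$.

\subparagraph*{Case 3: two limit points.}
Let $h(x;\gamma)=\exp\{\gamma x^2+\varphi(\gamma)x\}$ on $[-1,1]$, where
$\varphi(\gamma)=\gamma^5\sin(1/\gamma)$ and $\varphi(0)=0$, so that
$\varphi$ is $C^2$. Take $\lambda=1$. The minimum point of $h_1$ tends to
$0$, and its maximum point is the sign of $\sin\sqrt n$. The KL-optimal
designs therefore have two limit points, equally weighted on $\{0,1\}$ and
on $\{-1,0\}$. Both maximize $\zeta$. Convergence of the whole sequence
thus requires some condition beyond \eqref{reg}, such as that in (b) or
(c).

\section{Conclusions}\label{sec:5}

The KL-criterion, less one, is the least average divergence $d$ of the
variance function from a constant. The noncentrality parameter is half the
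least mean squared distance of $g$ from a constant. Formula \eqref{key}
compares the two losses point by point, which is why the approximation is
uniform over designs. The same formula shows that $d$ is nearly symmetric
on a short interval, which is why the optimal weights tend to $1/2$.

\appendix
\section*{Appendix: proofs}

\noindent{\bf Lemma \ref{lem:zeta}.}
\begin{proof}
At $\bg_0$ the residual $z=\{y-\mu(\bx;\bb)\}/\sigma$ is standard normal.
The score for $\bb$ is $z\,\nabla_{\bb}\mu/\sigma$, and the score for
$(\sigma^2,\bg)$ is $\frac12(z^2-1)\bm f$, where
$\bm f=(\sigma^{-2},\nabla h^T)^T$. The variable $z^2-1$ has variance $2$
and is uncorrelated with $z$. So the information matrix is block diagonal,
with $(\sigma^2,\bg)$-block $\frac12\E_\xi\bm f\bm f^T$. Eliminating
$\sigma^2$ leaves
\[
\mathcal{I}_{22.1}=\tfrac12\big\{\E_\xi(\nabla h\nabla h^T)
-(\E_\xi\nabla h)(\E_\xi\nabla h)^T\big\},
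\]
whence $\zeta=\frac12\Var_\xi g$. Now write
$[\min g,\max g]=[m-\rho,m+\rho]$. Then
\[
\Var_\xi g=\E_\xi(g-m)^2-(\E_\xi g-m)^2\le\rho^2,
\]
with equality exactly when $g=m\pm\rho$ almost surely and $\E_\xi g=m$.
\end{proof}

\noindent{\bf Lemma \ref{lem:KL}.}
\begin{proof}
The square in \eqref{I12} vanishes at $\bb=\bb_1$. With
$c=\sigma^2/\sigma_1^2$, what remains is $1+\E_\xi\,d(h_1,c)$. For
$A=\E_\xi h_1$, the definition of $d$ gives
\[
\E_\xi\,d(h_1,c)=\E_\xi\,d(h_1,A)+d(A,c),
\]
and by \eqref{key} the last term is positive unless $c=A$.
\end{proof}

\noindent{\bf Theorem \ref{th:unif}.}
\begin{proof}
Since $h_1=1+g_n/\sqrt n$, Lemma \ref{lem:KL} and \eqref{key} give
\[
n\{I_{12}(\xi;\bg_1)-1\}
=\tfrac12\,\E_\xi\big[\theta^{-2}(g_n-\E_\xi g_n)^2\big],
\]
where $\theta=\theta(\bx)$ lies between $h_1(\bx)$ and $\E_\xi h_1$. By
\eqref{ab}, both of these are within $\delta=(a+b_n)/\sqrt n\le1/2$ of $1$.
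Hence $|\theta^{-2}-1|=|1-\theta|(\theta^{-1}+\theta^{-2})\le6\delta$, and
\[
\big|n\{I_{12}(\xi;\bg_1)-1\}-\tfrac12\Var_\xi g_n\big|
\le3\delta\Var_\xi g_n\le3\delta(a+b_n)^2 .
\]
By Lemma \ref{lem:zeta}, the Cauchy--Schwarz inequality and \eqref{ab},
\[
\big|\tfrac12\Var_\xi g_n-\zeta(\xi)\big|
=\tfrac12\big|\Cov_\xi(g_n-g,\,g_n+g)\big|\le\tfrac12b_n(2a+b_n).
\]
The two bounds add up to $e_n$, which does not depend on $\xi$.
\end{proof}

\noindent{\bf Theorem \ref{th:opt}.}
\begin{proof}
Let $\ell=(\hmax-\hmin)/(\log\hmax-\log\hmin)$, which lies in
$(\hmin,\hmax)$ by the mean value theorem. This choice makes
$d(\hmin,\ell)=d(\hmax,\ell)$; call the common value $D$. By Lemma
\ref{lem:KL} and the strict convexity of $d(\cdot,\ell)$,
\[
I_{12}(\xi;\bg_1)-1\le\E_\xi\,d(h_1,\ell)\le D .
\]
Equality holds in the first step exactly when $\E_\xi h_1=\ell$, and in the
second exactly when $\xi(\X_l\cup\X_u)=1$. Together these conditions say
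that $\xi(\X_l)=(\hmax-\ell)/(\hmax-\hmin)=\omega$ and
$\xi(\X_u)=1-\omega$. Such designs exist, so they are precisely the
KL-optimal ones.

Applying \eqref{key} to both sides of $d(\hmin,\ell)=d(\hmax,\ell)$ gives
$(\ell-\hmin)/\theta_l=(\hmax-\ell)/\theta_u$, with
$\hmin<\theta_l<\ell<\theta_u<\hmax$. Therefore
\[
\frac{\omega}{1-\omega}=\frac{\hmax-\ell}{\ell-\hmin}
=\frac{\theta_u}{\theta_l}\in\big(1,\ \hmax/\hmin\big).\qedhere
\]
\end{proof}

\noindent{\bf Corollary \ref{cor}.}
\begin{proof}
(a) For any design $\xi$ we have $I_{12}(\xi;\bg_1)\le I_{12}(\xi_n;\bg_1)$,
so Theorem \ref{th:unif} gives $\zeta(\xi)\le\zeta(\xi_n)+2e_n$. Take for
$\xi$ a maximizing design from Lemma \ref{lem:zeta}. As $g$ is continuous
on the compact set $\X$, the criterion $\zeta$ is weakly continuous, and
the claim about limit points follows.

(b) By \eqref{ab}, $h_1\to1$ uniformly, so $\omega\to1/2$ by \eqref{odds}.
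The designs thus converge to $\xi^{KL}_{\bg_0}$, which maximizes $\zeta$ by
(a).

(c) The maximizer is unique by Lemma \ref{lem:zeta}, so by (a) it is the
only possible limit point. The probability measures on $\X$ form a weakly
compact metrizable space, so the whole sequence converges to it.
\end{proof}

\end{document}
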